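\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\pf{\medskip\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\bigskip}
\def\bP{{\mathbb P}}\def\bE{{\mathbb E}}\def\bR{{\mathbb R}}\def\bZ{{\mathbb Z}}
\def\qP{{\bf P}}\def\qE{{\bf E}}\def\sE{{\cal E}}\def\sA{{\cal A}}
\def\eps{\varepsilon}

\begin{document}
\title{\Large\bf Time Fractional Poisson Equations and Random Walks among Traps:
Local Limit Theorems and Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the fundamental solution $q$ of the time fractional Poisson equation is the scaling limit of the quenched heat kernel of two reversible walks on $\bZ^d$, $d\ge3$. These are the constant speed walk among heavy-tailed random conductances and Bouchaud's trap model. The local limit theorem holds at every site at macroscopic distance from the starting point, with an explicit time delay at sites near deep traps. The annealed transition probabilities converge instead to the fundamental solution of the homogeneous equation. We also prove quenched two-sided heat kernel estimates, and we determine the decay of the return probability, which changes at $d=4$. For $d\ge5$ the rescaled on-diagonal kernel converges in law to a positive stable random variable of index $d/(2d-4)$.
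\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: 60K37, 60J35, 35R11

\medskip\noindent
{\bf Keywords and phrases}: time fractional Poisson equation, fundamental solution, random conductance model, trap model, local limit theorem, spectral dimension

\section{Introduction}

Time fractional equations are the usual macroscopic description of diffusion that is slowed down by traps. For $\beta\in(0,1)$ and $\varsigma>0$, consider
\begin{equation}\label{e:eq}
\partial_t^\beta u=\varsigma\Delta u+f\quad\hbox{on }(0,\infty)\times\bR^d,
\end{equation}
where $\partial^\beta_t$ is the Caputo derivative. Let $p^0(r,x)$ be the heat kernel of $\varsigma\Delta$. Let $S$ be the subordinator with Laplace exponent $\lambda^\beta$, and $\bar p(r,\cdot)$ the density of $S_r$. Chen, Kim, Kumagai and Wang \cite{CKKW1,CKKW2} showed, in a much more general setting, that the source and the initial value in \eqref{e:eq} are propagated respectively by
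\begin{equation}\label{e:qp}
q(t,x)=\int_0^\infty p^0(r,x)\bar p(r,t)\,dr\quad\hbox{and}\quad
p(t,x)=\frac1{\Gamma(1-\beta)}\int_0^t s^{-\beta}q(t-s,x)\,ds .
\end{equation}
We set $q(t,x)=0$ for $t\le0$, so that $q$ is continuous on $\bR\times(\bR^d\setminus\{0\})$. Put
$$
n_t=t^{\beta/2},\qquad H(t,r)=t^{-1-\beta}\int_r^{2n_t}u^{3-d}\,du,\qquad m(t,r)=(r^2/t^\beta)^{1/(2-\beta)} .
$$
By \cite[Theorem 1.4]{CKKW2},
\begin{equation}\label{e:qest}
q(t,x)\simeq H(t,|x|)\ \hbox{ if }|x|\le n_t,\qquad
q(t,x)\asymp t^{-1}n_t^{2-d}e^{-m(t,|x|)}\ \hbox{ if }|x|\ge n_t .
\end{equation}
Here $\simeq$ means comparable up to constant factors, and $\asymp$ also allows different constants in the exponent. See \cite{CK,JK} for further estimates on time fractional equations.

The function $p(t,\cdot)$ is the density of the fractional kinetics process, that is, of Brownian motion run with the inverse of $S$. This process is the scaling limit of Bouchaud's trap model, by Ben Arous and \v Cern\'y \cite{BAC}. It is also the scaling limit of the random walk among heavy-tailed conductances, by Barlow and \v Cern\'y \cite{BC} and \v Cern\'y \cite{Ce}. These theorems give weak convergence. Pointwise results are known when the limit is Gaussian; see Barlow and Deuschel \cite{BD} for the variable speed walk and \cite{ADS} for the constant speed walk under moment conditions. For the one-dimensional trap model see \cite{ACK}. We do not know of an earlier local limit theorem, or of sharp heat kernel bounds, for these walks in the fractional kinetics regime.

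The aim of this paper is to prove such results for $d\ge3$. The quenched heat kernel turns out to be described by the Poisson kernel $q$, and $p$ appears after averaging over the environment.

\medskip
We now describe the setting. Throughout, $d\ge3$ and $\beta\in(0,1)$. Let $X$ be the Markov chain on $\bZ^d$ with generator
$$
\tau_x^{-1}\sum_{y\sim x}\mu_{xy}\big(f(y)-f(x)\big),
$$
where the environment $(\mu,\tau)$ has law $\bP$ and is of one of the following two types.
\begin{description}
\item{\rm(RCM)} The conductances $\mu_e$ are i.i.d., and $\tau_x=\sum_{y\sim x}\mu_{xy}$.
\item{\rm(BTM)} The depths $\tau_x$ are i.i.d., and $\mu_e=1$.
\end{description}
We call the i.i.d.\ variables {\it weights}. We assume that a weight $w$ satisfies $w\ge1$, and that $u^\beta\bP(w>u)$ has a limit in $(0,\infty)$ as $u\to\infty$. Write $\qP_x,\qE_x$ for the quenched law and expectation, and
$$
h_t(x,y)=\qP_x(X_t=y)/\tau_y,\qquad g(x,y)=\int_0^\infty h_t(x,y)\,dt .
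$$
Let $G_b(x)=\int_0^\infty e^{-br}p^0(r,x)\,dr$ and $G=G_0$. By \cite{BAC,BC} and \cite[Theorem 1.3]{BD}, there are deterministic $\varsigma,\chi>0$ such that, $\bP$-a.s.,
\begin{align}
&\qP_0(X_t/n_t\in dx)\to p(1,x)\,dx\quad\hbox{weakly as }t\to\infty,\label{e:FK}\\
&g(0,x)/G(x)\to\chi\quad\hbox{as }|x|\to\infty.\label{e:Gas}
\end{align}
(For (BTM), \eqref{e:Gas} is classical.) We use these values of $\varsigma$ and $\chi$ from now on.

Let $\sigma_y$ be the exit time of $X$ from the ball $B(y,|y|^{1/2})$. In \eqref{e:Theta} we define a stationary family $(\Theta_x)$ with $\bE\Theta_0<\infty$, which measures the presence of unusually deep traps near $x$. Thus $\Theta_x\le\log t$ holds for each fixed $x$ when $t$ is large, and it fails on a set of density $O(1/\log t)$.

\begin{thm}[{\bf Local limit theorems}]\label{T:llt}
Let $a\in(0,1)$ and $D_t=\{y\in\bZ^d: an_t\le|y|\le n_t/a\}$. As $t\to\infty$, the following hold.
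\begin{itemize}
\item[\rm(i)] $\bP$-a.s., $\ \displaystyle\sup_{y\in D_t}\,t\,n_t^{d-2}\,\big|h_t(0,y)-\chi\,\qE_y[q(t-\sigma_y,y)]\big|\to0$.
\item[\rm(ii)] $\bP$-a.s., $\ \displaystyle\sup_{y\in D_t,\ \Theta_y\le\log t}\,t\,n_t^{d-2}\,\big|h_t(0,y)-\chi\,q(t,y)\big|\to0$.
\item[\rm(iii)] $\displaystyle\sup_{y\in D_t}\,n_t^{d}\,\big|\bE[\qP_0(X_t=y)]-p(t,y)\big|\to0$.
\end{itemize}
\end{thm}

The normalizations are the natural ones, since $q(st,n_tx)=t^{-1}n_t^{2-d}q(s,x)$ and $p(t,n_tx)=n_t^{-d}p(1,x)$.

The walk has a second length scale, $\ell_t=t^{\beta/d}$, which is the spacing of the traps of depth $t$. The estimates \eqref{e:qest} hold for the walk down to this scale, up to a logarithmic factor in the range.

\begin{thm}[{\bf Two-sided estimates}]\label{T:hk}
There is $k>0$ such that the following holds for each $\eps_0\in(0,1/2)$, with deterministic comparison constants. $\bP$-a.s., for all large $t$ and all $x,y\in B(0,t)$ with $\Theta_x\vee\Theta_y\le\log t$, writing $r=|x-y|$,
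\begin{align}
h_t(x,y)&\simeq H(t,r)&&\hbox{if }\ \ell_t(\log t)^k\le r\le n_t,\label{e:near}\\
h_t(x,y)&\asymp t^{-1}n_t^{2-d}e^{-m(t,r)}&&\hbox{if }\ n_t\le r\le t^{1-\eps_0}.\label{e:far}
\end{align}
When $d=3$, \eqref{e:near} holds for all $0\le r\le n_t$.
\end{thm}

By \eqref{e:qest}, $q(t,0)$ is finite only if $d<4$. For the walk this produces a transition.

\begin{thm}[{\bf Return probability}]\label{T:diag}
As $t\to\infty$, the following hold.
\begin{itemize}
\item[\rm(i)] If $d=3$, then $t^{1+\beta/2}h_t(0,0)\to\chi\,q(1,0)$, $\bP$-a.s.
\item[\rm(ii)] If $d=4$, then $t^{1+\beta}(\log t)^{-1}h_t(0,0)$ converges in probability to a positive constant.
\item[\rm(iii)] If $d\ge5$, then $t^{1+2\beta(d-2)/d}\,h_t(0,0)$ converges in law to a random variable with Laplace transform $\exp(-c\lambda^{d/(2d-4)})$, for some $c\in(0,\infty)$.
\end{itemize}
In all cases, $\bP$-a.s., the spectral dimension is
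\begin{equation}\label{e:ds}
-2\lim_{t\to\infty}\frac{\log h_t(0,0)}{\log t}=2+\beta(d-2)\Big(1\wedge\frac4d\Big).
\end{equation}
\end{thm}

\begin{remark}\rm
(i) The delay $\sigma_y$ cannot be omitted from Theorem \ref{T:llt}(i). By Lemma \ref{L:env}(iii), for each $M$ the set $D_t$ eventually contains sites with $\qP_y(\sigma_y\le t)\le c/M$. So the rescaled kernels are not equicontinuous in space, and the usual passage from an invariance principle to a local limit theorem \cite{BH,CH} is not available.

(ii) Dimension four is also critical for bounded conductances that can be close to zero, where traps are hard to enter; see \cite{BBHK,BB}. As in those papers, our lower bounds come from sending the walk to a trap and keeping it there.

(iii) The recurrent case $d=2$ is not treated here.
\end{remark}

The main step is a bound on $h_t$ together with regularity in {\it time}, valid at all sites (Proposition \ref{P:main}). We start from the identity $t\,h_t(x,y)=\sum_z\tau_z\,(h_\cdot(x,z)*h_\cdot(z,y))(t)$. Deep traps $z$ contribute a Lipschitz function of $t$, and the contribution of shallow traps can be absorbed by iteration. The identity plays the role of the classical convolution equation for infinitely divisible densities used in \cite{SY}.

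The paper is organized as follows. Section \ref{S:2} collects estimates on the environment, and Section \ref{S:3} proves the main step. Theorem \ref{T:llt} is proved in Section \ref{S:4}, and Theorems \ref{T:hk} and \ref{T:diag} in Section \ref{S:5}.

We write $B(x,r)=\{z\in\bZ^d:|z-x|\le r\}$, $\tau(A)=\sum_{z\in A}\tau_z$, $T_A=\inf\{s\ge0:X_s\in A\}$ and $T_z=T_{\{z\}}$. The letters $c,C$ denote positive deterministic constants, which may change from line to line.

\section{Estimates for the environment}\label{S:2}

\subsection{Green functions}

The jump rates of $X$ are bounded. The kernel $h_t$ is symmetric and at most $1$, and $t\mapsto h_t(x,x)$ is non-increasing and convex. Let $\sE(f)=\sum_{e=\{x,y\}}\mu_e(f(x)-f(y))^2$. The capacity $b_K$ of a finite set $K$ is the infimum of $\sE(f)$ over finitely supported $f$ with $f=1$ on $K$. For single sites,
$$
b_z=1/g(z,z)\ge c,\qquad \qP_x(T_z<\infty)=b_z\,g(x,z),
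$$
where the lower bound comes from $\mu_e\ge1$. Set
$$
g_\lambda(x,y)=\int_0^\infty e^{-\lambda t}h_t(x,y)\,dt,\qquad v_z(t)=b_z\wedge\frac{\tau_z}t,\qquad V_t(x,r)=\sum_{z\in B(x,r)}v_z(t).
$$
The resolvent equation and conservativeness give
\begin{equation}\label{e:res}
g(x,y)-g_\lambda(x,y)=\sum_z\lambda\tau_zg_\lambda(x,z)\,g(z,y),\qquad \sum_z\lambda\tau_zg_\lambda(x,z)=1 .
\end{equation}
Since $g_\lambda(x,z)=\qE_x[e^{-\lambda T_z}]g_\lambda(z,z)$ and $\lambda\tau_zg_\lambda(z,z)\le1\wedge(\lambda\tau_z/b_z)$, we have
\begin{equation}\label{e:occ}
t^{-1}\tau_z\,g_{1/t}(x,z)\le b_z^{-1}\qE_x[e^{-T_z/t}]\,v_z(t)\le g(x,z)\,v_z(t).
\end{equation}

For (RCM) the next lemma is \cite[Theorem 1.3 and Corollary 4.8]{BD}; see also \cite[Section 3]{BC}. For (BTM) it concerns simple random walk and is classical.

\begin{lemma}[\cite{BD}]\label{L:BD}
There are $\eta>0$ and random variables $U_x\ge1$ with $\bP(U_x>u)\le Ce^{-cu^\eta}$ such that:
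\begin{itemize}
\item[\rm(i)] $g(x,y)\simeq|x-y|^{2-d}$ whenever $|x-y|\ge U_x$;
\item[\rm(ii)] if $r\ge U_x$ and $f\ge0$ is harmonic in $B(x,r)$, then $\max_{B(x,r/2)}f\le C\min_{B(x,r/2)}f$.
\end{itemize}
\end{lemma}

A standard argument makes \eqref{e:Gas} uniform.

\begin{lemma}\label{L:Gunif}
$\bP$-a.s., for every $a>0$, $g(x,y)/G(x-y)\to\chi$ as $n\to\infty$, uniformly over $|x|\le n/a$ and $|x-y|\ge an$.
\end{lemma}

\pf Fix a small $\theta>0$. Call $x'$ good if $|g(x',y)/G(x'-y)-\chi|\le\theta$ whenever $|y-x'|\ge M$. By \eqref{e:Gas} we may choose $M$ so that $0$ is good with positive probability. By the ergodic theorem, for large $n$ every ball $B(x,\theta n)$ with $|x|\le n/a$ contains a good site $x'$. Also $U_x\le\theta n$ for all these $x$. The function $g(\cdot,y)$ is harmonic in $B(x,an/2)$. Iterating Lemma \ref{L:BD}(ii) therefore gives $|g(x,y)-g(x',y)|\le C(\theta/a)^{c}|x-y|^{2-d}$. Now let $\theta\to0$. \qed

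\subsection{Traps}

The capacity $b_z$ is not a local quantity, so we bound it by one. Fix an integer $J>2/\beta$. Let $\kappa_z$ be the minimum, over $1\le j\le J$, of the total conductance of the edges joining the $\ell^1$-spheres of radii $j$ and $j+1$ around $z$. Testing with indicators of $\ell^1$-balls gives $b_z\le\kappa_z$. These edge sets are disjoint and do not touch $z$. Hence $\kappa_z$ is independent of $\tau_z$, and $\bP(\kappa_z>u)\le Cu^{-\beta J}$, so that $\bE\kappa_z^2<\infty$. As $\bP(\tau_z>u)\le Cu^{-\beta}$, it follows that
\begin{equation}\label{e:mom}
\bE\big[(\delta\kappa_z\wedge(\tau_z/t))^j\big]\le C\delta^{j-\beta}t^{-\beta},\qquad j=1,2,\quad\delta,t>0 .
\end{equation}
In particular the stationary variables
\begin{equation}\label{e:Theta}
\Theta_x=\sum_{i,j\ge1}(ij)^{-2}\,2^{\beta i-dj}\,V_{2^i}(x,2^j)
\end{equation}
are integrable.

We shall work in a large ball. Fix $\eps\in(0,1/8]$; constants may depend on it. Let $R$ be a large power of $2$, and put
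$$
\Lambda=B(0,R),\qquad I=[R^{\eps/2},R],\qquad L=(\log R)^{k_0},\qquad\rho=L^3,
$$
where $k_0=10+2d/\eta$. Every power of $L$ is negligible compared with every positive power of $t\in I$. We say that a statement holds {\it w.h.p.} if it holds outside an event of probability $O(R^{-d})$. It then holds $\bP$-a.s.\ for all large $R$.

Define
$$
\bar g(r)=1\wedge(r^{2-d}+Lr^{1-d}),\qquad \tilde g(x,y)=\bar g(|x-y|)\wedge b_x^{-1}\wedge b_y^{-1}.
$$
Then $\bar g(r/2)\le2^{d-1}\bar g(r)$ and $\bar g(r)\le CL(1+r)^{2-d}$ for all $r$, and $\bar g(r)\le 2r^{2-d}$ for $r\ge L$. W.h.p., $U_x^d\le L$ on $B(0,4R)$. Lemma \ref{L:BD}(i) and the bound $g(x,y)\le g(x,x)\wedge g(y,y)$ then give
\begin{equation}\label{e:gb}
b_x\le CL,\qquad g(x,y)\le C\tilde g(x,y),\qquad g(x,y)\simeq|x-y|^{2-d}\ \hbox{ if }|x-y|\ge L,
\end{equation}
for all $x\in B(0,4R)$ and $y\in\bZ^d$.

Fix $u_0$ with $\bP(w\le u_0)>0$. Let $K_z=\{z\}$ for (BTM) and $K_z=\{z,z+e_1\}$ for (RCM). We call $z$ a {\it $t$-trap} if
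\begin{itemize}
\item the weight of the site or edge $K_z$ lies in $[t,3t]$;
\item $\tau_y\le\sqrt t$ for all $y\in B(z,\rho)\setminus K_z$;
\item for (RCM), all other edges touching $K_z$ have conductance at most $u_0$.
\end{itemize}
If $z$ is a $t$-trap, then $X$ leaves $K_z$ at rate at most $C/t$, and
\begin{equation}\label{e:stay}
\qP_z(X_s=z)\ge\tfrac12e^{-Cs/t},\qquad s\ge0 .
\end{equation}
For (RCM), this follows by considering the paths that make an even number of jumps, all across $K_z$.

\begin{lemma}\label{L:env}
Let $\gamma,\delta\in(0,1]$. W.h.p.\ the following hold for all $x\in B(0,2R)$ and $t\in I$, with constants that do not depend on $\delta$.
\begin{itemize}
\item[\rm(i)] $\displaystyle\sum_z\big(\bar g(|x-z|)\wedge b_z^{-1}\big)\,e^{-\gamma|x-z|/n_t}\,\big(\delta b_z\wedge(\tau_z/t)\big)\le C\delta^{1-\beta}$.
\item[\rm(ii)] $V_t(x,r)\le C(r^dt^{-\beta}+L^2)$ for $1\le r\le2R$.
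\item[\rm(iii)] If $L^4\ell_t\le r\le R$, the number of $t$-traps in $B(x,r)$ is at least $c\,r^dt^{-\beta}$.
\end{itemize}
\end{lemma}

\pf It suffices to treat integers $t$ and $r$, provided that in (iii) we count traps with $[t,2t]$ and $\sqrt t/2$ in place of $[t,3t]$ and $\sqrt t$. There are $O(R^{d+2})$ triples $(x,t,r)$, so a failure probability $O(R^{-2d-2})$ for each is enough. We use Bennett's inequality in the following form. If $Y_z\in[0,b]$ are independent and $\sum\bE Y_z^2\le W$, then
\begin{equation}\label{e:Ben}
\bP\Big(\sum(Y_z-\bE Y_z)\ge Nb\Big)\le\Big(\frac{eW}{Nb^2}\Big)^N,\qquad N>0 .
\end{equation}
The pairs $(\kappa_z,\tau_z)$ have finite range of dependence. We apply \eqref{e:Ben} on each of a fixed number of cosets of a sublattice.

(i) The summand is at most
$Y_z=\delta\wedge\big[\bar g(|x-z|)e^{-\gamma|x-z|/n_t}(\delta\kappa_z\wedge(\tau_z/t))\big]$.
We have $\sum_z\bar g(|z|)e^{-\gamma|z|/n_t}\le Cn_t^2$ and $\sum_z\bar g(|z|)^2e^{-\gamma|z|/n_t}\le CL^2n_t$. So \eqref{e:mom} gives
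$$
\sum\bE Y_z\le C\delta^{1-\beta},\qquad\sum\bE Y_z^2\le C\delta^{2-\beta}L^2/n_t .
$$
Take $b=\delta$ and $N$ a large constant depending only on $\eps,\beta,d$. The right side of \eqref{e:Ben} is at most $(C\delta^{-\beta}L^2/n_t)^N=O(R^{-2d-2})$. Since $N\delta\le N\delta^{1-\beta}$, (i) follows.

(ii) By \eqref{e:gb}, $v_z(t)\le Y_z:=b\wedge\kappa_z\wedge(\tau_z/t)$ with $b=CL$. Let $M=\sum_{B(x,r)}\bE Y_z\le Cr^dt^{-\beta}$. With $W=bM$ and $N=e^2M/b+L$, the right side of \eqref{e:Ben} is at most $e^{-L}$.

(iii) Given the first and third conditions in the definition of a trap, the second fails with probability $O(\rho^dt^{-\beta/2})$. So a site is a trap with probability at least $ct^{-\beta}$. These events are independent within each residue class modulo $\lceil3\rho\rceil$. In each class the expected number of traps in $B(x,r)$ is at least $c(r/\rho)^dt^{-\beta}\ge cL$. Apply Chernoff's bound to each class. \qed

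Call $x\in\Lambda$ {\it regular} if $\Theta_x\le\log R$. For such $x$, \eqref{e:Theta} gives
\begin{equation}\label{e:regV}
V_t(x,r)\le Lr^dt^{-\beta},\qquad t\in I,\quad 1\le r\le2R .
\end{equation}
Now sum over dyadic shells, using \eqref{e:regV} up to radius $L\ell_t$ and Lemma \ref{L:env}(ii) beyond it. For regular $x$, $t\in I$ and $r\le R$ we obtain
\begin{align}
\sum_{z\in B(x,r)}\bar g(|x-z|)\,v_z(t)&\le Ct^{-\beta}(r^2+L^4\ell_t^2),\label{e:reg1}\\
\sum_{z\in B(x,r)}\bar g(|x-z|)^2\,v_z(t)&\le Ct^{-\beta}(r+L^4\ell_t)\qquad\hbox{if }d=3.\label{e:reg2}
\end{align}

Call $x$ {\it $t$-clean} if $\tau(B(x,\rho))\le7t$. For $t\in I$, every $t$-trap is $t$-clean. So is every regular site. Indeed, \eqref{e:regV} gives $V_t(x,\rho)=o(1)$, which forces $v_z(t)=\tau_z/t$ on $B(x,\rho)$.

Finally we describe the traps that carry most of the mean of $v_z(t)$. A {\it unit} $K$ is a site for (BTM), and the pair of endpoints of an edge for (RCM). Let $w_K$ be its weight, and put
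$$
m_K=|K|\,w_K,\qquad\zeta_K=t\,b_K/m_K .
$$
The capacity $b_K$ does not depend on $w_K$. Denote its law by $\Pi$. Since $c\le b_K\le\sum_{z\in K}\kappa_z$, it has a finite mean. By the tail assumption,
\begin{equation}\label{e:vague}
t^\beta\,\bP\big(m_K/t\in du,\ b_K\in db\big)\to c\,u^{-1-\beta}du\,\Pi(db)\quad\hbox{vaguely on }(0,\infty)^2 .
\end{equation}
For $t\in I$, call $K$ {\it $\delta$-typical} if $\delta t\le w_K\le t/\delta$, if $b_K\le1/\delta$, and if all other units within distance $2\rho$ have weight at most $\sqrt t$. The last condition is independent of $w_K$, and its probability tends to $1$.

\begin{lemma}\label{L:typ}
$\displaystyle\lim_{\delta\to0}\limsup_{t\to\infty}\ t^\beta\,\bE\big[v_0(t);\ 0\hbox{ lies in no $\delta$-typical unit}\big]=0$.
\end{lemma}

\pf We have $v_0(t)\le\sum_{K\ni0}\kappa_0\wedge(w_K/t)$. Fix $K\ni0$ and consider the expectation of its term. The event $\{w_K<\delta t\}$ contributes at most $C\delta^{1-\beta}t^{-\beta}$, and $\{w_K>t/\delta\}$ at most $C\delta^\beta t^{-\beta}$. Let $F$ be the event that one of the other two conditions fails. Since $w_K$ is independent of $(\kappa_0,F)$, this event contributes at most $Ct^{-\beta}\bE[\kappa_0^{1-\beta};F]$. Finally, $\bP(F)\to0$ when $t\to\infty$ and then $\delta\to0$. \qed

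For (RCM), the first jump from a site of a $\delta$-typical unit $K$ crosses $K$ with probability $1-o(1)$, and it takes an exponential time of mean one. Hence in both models, for fixed $\delta$ and $\lambda\ge0$, uniformly over such $K$, over $y,z\in K$ and over $x\in\bZ^d$,
\begin{equation}\label{e:glue}
\tau_y\sim w_K,\qquad g_{\lambda/t}(x,y)\sim g_{\lambda/t}(x,z),\qquad g(y,z)\sim1/b_K .
\end{equation}
Here $\sim$ means that the ratio tends to $1$. The last relation follows from the second, because the equilibrium measure of $K$ has mass $b_K$ and potential $1$ on $K$.

\section{Upper bounds and regularity in time}\label{S:3}

All statements in this section hold w.h.p. They are deterministic consequences of \eqref{e:gb} and Lemma \ref{L:env}. Let $\sigma_\Lambda$ be the exit time from $\Lambda$. A superscript $\Lambda$ refers to the walk killed at $\sigma_\Lambda$, and similarly for other sets. With $\gamma$ given by the next lemma, put
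$$
\Phi_t(x,y)=\tilde g(x,y)e^{-\gamma|x-y|/n_t},\qquad\Psi_t(x,y)=\tilde g(x,y)e^{-2\gamma|x-y|/n_t}.
$$

\begin{lemma}\label{L:hit}
There is a deterministic $\gamma\in(0,1]$ such that, for $t\in I$,
\begin{align}
\qE_x[e^{-T_z/t};T_z<\sigma_\Lambda]&\le Cb_z\Psi_t(x,z),&&x,z\in\Lambda,\label{e:hit}\\
\sum_y\tau_y\big(h_t(x,y)-h^\Lambda_t(x,y)\big)=\qP_x(\sigma_\Lambda\le t)&\le e^{-\sqrt R},&&|x|\le R/2.\label{e:kill}
\end{align}
\end{lemma}

\pf Let $x\in\Lambda$, $n=n_t$ and $B=B(x,n)$, with exit time $\sigma$. Let $A$ be the set of $t$-traps in $B(x,\theta n)\setminus B(x,L)$. If $\theta$ is a small constant, \eqref{e:gb} gives
$$
g^B(x,z)=g(x,z)-\qE_xg(X_\sigma,z)\ge n^{2-d},\qquad z\in A .
$$
By Lemma \ref{L:env}(iii), $|A|\ge cn^{d-2}$. So the function $f=\sum_{z\in A}g^B(\cdot,z)$ satisfies $f(x)\ge c$. Since $v_z(t)\ge c$ on $A$, Lemma \ref{L:env}(i) with $\gamma=\delta=1$ gives $f\le C$ on $A$. As $f$ is harmonic in $B\setminus A$ and vanishes off $B$, we get $\qP_x(T_A<\sigma)\ge c$.

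After reaching $A$, the walk stays in the trap for time $t$ with probability at least $c$. Thus $\qP_x(\sigma>t)\ge c$, and $\qE_xe^{-\sigma/t}\le e^{-8\gamma}$ for some $\gamma\in(0,1]$.

If $|x-z|<4n$, then \eqref{e:hit} follows from $g\le C\tilde g$. Otherwise $\tilde g(x,z)=\bar g(|x-z|)$, because $b_x,b_z\le CL$. During its first $j=\lfloor|x-z|/(4n)\rfloor$ successive exits from balls of radius $n$, the walk stays in $B(x,|x-z|/2)$. By the strong Markov property, the left side of \eqref{e:hit} is at most $Ce^{-8\gamma j}b_z\,\bar g(|x-z|/2)$. This proves \eqref{e:hit}. In the same way, $\qP_x(\sigma_\Lambda\le t)\le e^{1-8\gamma\lfloor R/(4n)\rfloor}$ for $|x|\le R/2$. Since $R/n\ge R^{1-\beta/2}$, this gives \eqref{e:kill}. \qed

The next lemma is an inequality of 3G type.

\begin{lemma}\label{L:3G}
Let $\delta\in(0,1]$. For $t\in I$ and $x,y\in\Lambda$, with $C$ independent of $\delta$,
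$$
\sum_z\Psi_t(x,z)\,\big(\delta b_z\wedge(\tau_z/t)\big)\,\Phi_t(z,y)\le C\delta^{1-\beta}\Phi_t(x,y).
$$
\end{lemma}

\pf Put $u=|x-z|\wedge|z-y|$. The smaller of $\tilde g(x,z)$ and $\tilde g(z,y)$ is at most $2^{d-1}\tilde g(x,y)$, and the larger is at most $\bar g(u)\wedge b_z^{-1}$. Moreover $2|x-z|+|z-y|\ge|x-y|+u$. Hence
$$
\Psi_t(x,z)\Phi_t(z,y)\le C\,\Phi_t(x,y)\,\big(\bar g(u)\wedge b_z^{-1}\big)e^{-\gamma u/n_t}.
$$
Apply Lemma \ref{L:env}(i) at $x$ and at $y$. \qed

\begin{prop}\label{P:main}
For $R^\eps\le t\le R$ and $x,y\in\Lambda$,
\begin{equation}\label{e:ub}
h^\Lambda_t(x,y)\le Ct^{-1}\Phi_t(x,y),\qquad\tau_yh^\Lambda_t(x,y)\le C\,\Phi_t(x,y)\,v_y(t).
\end{equation}
Moreover, for each fixed $\delta\in(0,1]$ and all $s\in[t/2,t]$, with $C$ independent of $\delta$,
\begin{equation}\label{e:time}
\big|t\,h^\Lambda_t(x,y)-s\,h^\Lambda_s(x,y)\big|\le C\Big(\delta^{1-\beta}+\delta^{-1-\beta}\,\frac{t-s}t\Big)\Phi_t(x,y).
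\end{equation}
\end{prop}

\pf In this proof we write $h$ for $h^\Lambda$. Let
$$
Q(t)=\max_{x,y\in\Lambda}\frac{t\,h_t(x,y)}{\Phi_t(x,y)},\qquad Q^*(t)=\sup_{t/4\le s\le t}Q(s).
$$
Let $\pi_{x,z}(du)=\qP_x(T_z\in du,\ T_z<\sigma_\Lambda)$. By \eqref{e:hit}, for $t\in I$,
\begin{equation}\label{e:pi}
\tau_zh_t(x,z)\le\pi_{x,z}[0,t]\le Cb_z\Psi_t(x,z),\qquad\int_0^th_u(x,z)\,du\le b_z^{-1}\pi_{x,z}[0,t]\le C\Psi_t(x,z).
\end{equation}
In particular $Q\le CLR\le R^2$ on $I$.

Fix $t$ with $[t/4,t]\subset I$, and let $s\in[t/2,t]$. By the Chapman--Kolmogorov equation,
$$
s\,h_s(x,y)=\sum_{z\in\Lambda}\tau_z\int_0^sh_u(x,z)\,h_{s-u}(z,y)\,du=J_1(s)+J_2(s).
$$
Here $J_1$ is the sum over the {\it shallow} sites, those with $\tau_z\le\delta tb_z$, and $J_2$ is the sum over the remaining {\it deep} sites.

\smallskip\noindent{\it Shallow sites.} Split the integral at $s/2$. On each half, one of the two time arguments lies in $[t/4,t]$. Bound that factor by $4Q^*(t)\Phi_t/t$, and integrate the other using \eqref{e:pi}. Since $\tau_z/t=\delta b_z\wedge(\tau_z/t)$ for shallow $z$, Lemma \ref{L:3G} gives
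\begin{equation}\label{e:J1}
J_1(s)\le C\delta^{1-\beta}Q^*(t)\,\Phi_t(x,y).
\end{equation}

\smallskip\noindent{\it Deep sites.} Write $\varphi(u)=h_u(z,z)$. By the strong Markov property and symmetry, the term of $z$ equals
$$
(\pi_{x,z}*\pi_{y,z}*k_z)(s),\qquad\hbox{where }k_z=\tau_z\,\varphi*\varphi\ \hbox{ and }\ k_z=0\hbox{ on }(-\infty,0].
$$
The function $\varphi$ decreases from $\varphi(0)=1/\tau_z$, and its integral is at most $1/b_z$. Hence $k_z\le1/b_z$. Also $k_z'=\varphi+\tau_z\,\varphi'*\varphi$, where the first term lies in $[0,1/\tau_z]$ and the second in $[-1/\tau_z,0]$. So $k_z$ is Lipschitz on $\bR$ with constant $1/\tau_z\le1/(\delta tb_z)$.

For deep $z$ we have $b_z=\delta^{-1}(\delta b_z\wedge(\tau_z/t))$. Thus \eqref{e:pi} and Lemma \ref{L:3G} give
$$
\sum_{z\ {\rm deep}}b_z^{-1}\,\pi_{x,z}[0,t]\,\pi_{y,z}[0,t]\le C\delta^{-\beta}\Phi_t(x,y).
$$
Consequently
\begin{equation}\label{e:J2}
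J_2(s)\le C\delta^{-\beta}\Phi_t(x,y),\qquad|J_2(t)-J_2(s)|\le C\delta^{-1-\beta}\,\frac{t-s}t\,\Phi_t(x,y).
\end{equation}

\smallskip\noindent{\it Iteration.} Taking $s=t$, we have shown that
$$
Q(t)\le C\delta^{-\beta}+C\delta^{1-\beta}Q^*(t).
$$
Choose a constant $\delta$ with $C\delta^{1-\beta}\le2^{-20/\eps}$. If $R^\eps/4\le t\le R$, we can iterate this inequality $\lfloor(\eps/8)\log_2R\rfloor$ times without leaving $I$. This gives $Q(t)\le C+CR^{-5/2}R^2\le C$, which is the first bound in \eqref{e:ub}. The second follows from the first and \eqref{e:pi}. Finally $Q^*(t)\le C$ for $t\ge R^\eps$, so \eqref{e:J1} and \eqref{e:J2}, now with an arbitrary $\delta$, give \eqref{e:time}. \qed

From now on, {\it when we study the walk at a large time $t$, we take $R$ to be the least power of $2$ with $R\ge t^3$}. By \eqref{e:kill}, replacing $h^\Lambda$ by $h$ then causes an error of at most $e^{-t^{3/2}}$. This is negligible in all that follows. We take $\eps=1/8$ except in the proof of Theorem \ref{T:hk}.

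\begin{cor}\label{C:taub}
Let $t\to\infty$ along a sequence, and let $y=y_t$ satisfy $L\le|y|\le t$. The environment may depend on $t$, provided that \eqref{e:kill} and, for each rational $\delta$, \eqref{e:time} hold eventually. Suppose that $f\ge0$ is continuous on $(0,\infty)$ and that
$$
|y|^{d-2}g_{\lambda/t}(0,y)\to\int_0^\infty e^{-\lambda s}f(s)\,ds<\infty\quad\hbox{for all rational }\lambda>0 .
$$
Then $t|y|^{d-2}h_t(0,y)\to f(1)$.
\end{cor}

\pf The left side is the Laplace transform of $f_t(s)=t|y|^{d-2}h_{st}(0,y)$. By the continuity theorem, $\int_{1-\theta}^1sf_t(s)\,ds\to\int_{1-\theta}^1sf(s)\,ds$ for $0<\theta<1/2$. By \eqref{e:time},
$$
\sup_{1-\theta\le s\le1}|f_t(1)-sf_t(s)|\le C(\delta^{1-\beta}+\delta^{-1-\beta}\theta)+o(1).
$$
Let $t\to\infty$, then $\theta\to0$, and then $\delta\to0$. \qed

\section{Local limit theorems}\label{S:4}

By \eqref{e:qp}, the Laplace transforms in time of $q(\cdot,x)$ and $p(\cdot,x)$ are $G_{\lambda^\beta}(x)$ and $\lambda^{\beta-1}G_{\lambda^\beta}(x)$ respectively. We write $n=n_t$.

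\medskip\noindent{\bf Proof of Theorem \ref{T:llt}(i) and (ii).}
Fix an environment for which \eqref{e:FK}, Lemma \ref{L:Gunif} and, for large $R$, the preceding estimates hold. By compactness, it suffices to consider a sequence $t\to\infty$ and sites $y=y_t$ with two properties: $y/n\to x\ne0$, and the law of $\sigma_y/t$ under $\qP_y$ converges vaguely to a measure $\nu$ on $[0,\infty)$. We claim that for $\lambda>0$,
\begin{equation}\label{e:LT}
n^{d-2}g_{\lambda/t}(0,y)\to\chi\,G_{\lambda^\beta}(x)\int e^{-\lambda s}\,\nu(ds).
\end{equation}

Let $\pi(z)=\lambda t^{-1}\tau_zg_{\lambda/t}(0,z)$. This is the law of $X$ at an exponential time of mean $t/\lambda$. By \eqref{e:FK}, its image under $z\mapsto z/n$ converges weakly to $\lambda^\beta G_{\lambda^\beta}(z)\,dz$. Put $W=X_{\sigma_y}$ and $r=|y|^{1/2}$. By the strong Markov property and \eqref{e:res},
\begin{equation}\label{e:dec}
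g_{\lambda/t}(0,y)=\qE_y\Big[e^{-\lambda\sigma_y/t}\Big(g(0,W)-\sum_z\pi(z)g(z,W)\Big)\Big].
\end{equation}
Let $0<\theta<|x|/2$. Since $|W-y|=o(n)$, Lemma \ref{L:Gunif} shows that, uniformly in the possible values of $W$,
$$
n^{d-2}\Big(g(0,W)-\sum_{|z-y|>\theta n}\pi(z)g(z,W)\Big)\to\chi\Big(G(x)-\int_{|z-x|>\theta}\lambda^\beta G_{\lambda^\beta}(z)G(z-x)\,dz\Big).
$$
As $\theta\to0$, the right side tends to $\chi G_{\lambda^\beta}(x)$ by the resolvent equation.

For $z\in B(y,\theta n)$, \eqref{e:occ} gives $\pi(z)\le Cn^{2-d}v_z(t)$, with $C$ depending on $x$ and $\lambda$. Moreover
$$
\qE_y\,g(z,W)\le C(r\vee|z-y|)^{2-d}.
$$
Indeed, for $|z-y|\le r/2$ this follows from \eqref{e:gb}, and otherwise from $\qE_yg(z,W)\le g(z,y)$. Lemma \ref{L:env}(ii) now yields
$$
n^{d-2}\,\qE_y\sum_{|z-y|\le\theta n}\pi(z)g(z,W)\le C(\theta^2+L^2r^{2-d})=C\theta^2+o(1).
$$
Letting $\theta\to0$ in \eqref{e:dec} proves \eqref{e:LT}.

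The right side of \eqref{e:LT} is the Laplace transform of the continuous function $\chi\,q(\cdot,x)*\nu$. By Corollary \ref{C:taub},
$$
t\,n^{d-2}h_t(0,y)\to\chi\int q(1-s,x)\,\nu(ds).
$$
By scaling and the continuity of $q$, the quantity $\chi\,t\,n^{d-2}\qE_y[q(t-\sigma_y,y)]$ has the same limit. This proves (i).

If $\Theta_y\le\log t$, then $y$ is regular. By \eqref{e:occ} and \eqref{e:reg1},
$$
1-\qE_ye^{-\sigma_y/t}\le\sum_{z\in B(y,r)}t^{-1}\tau_zg_{1/t}(y,z)\le Ct^{-\beta}(r^2+L^4\ell_t^2)\to0 .
$$
So $\nu$ is the unit mass at $0$, and (ii) follows. \qed

\noindent{\bf Proof of Theorem \ref{T:llt}(iii).}
Let $y=y_t$ be deterministic with $y/n\to x\neq0$. We must find the limit of
$$
n^d\,\bE[\tau_yh_t(0,y)]=t^\beta\,\bE\big[(\tau_y/t)\cdot t\,n^{d-2}h_t(0,y)\big].
$$
Events of probability $O(R^{-d})$ do not contribute. Off such an event, \eqref{e:ub} bounds the variable in brackets by $Cv_y(t)$, up to a negligible error. By Lemma \ref{L:typ}, we may restrict to the event that $y$ lies in a $\delta$-typical unit $K$, and let $\delta\to0$ at the end. Such a unit is unique, and on this event $v_y(t)\le1/\delta$.

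Fix $K\ni y$. Let $\omega$ have law $\bP$. Obtain $\omega'$ from $\omega$ by replacing $w_K$ with an independent weight conditioned to lie in $[\delta t,t/\delta]$. For $\lambda>0$, the function $f(z)=\qE_ze^{-\lambda T_K/t}$ is the same in $\omega$ and $\omega'$. Applying the generator to $f$, we find that in either environment
\begin{equation}\label{e:equil}
f(0)=\sum_{z\in K}g_{\lambda/t}(0,z)\Big(\frac{\lambda\tau_z}t+e_t(z)\Big),\qquad e_t(z)=\sum_{z'\sim z,\ z'\notin K}\mu_{zz'}(1-f(z')).
\end{equation}
By stationarity, $\sum_{z\in K}e_t(z)-b_K\to0$ in probability.

In $\omega$, the sites of $K$ are regular with probability tending to $1$, and $\tau(K)/t\to0$ in probability. So \eqref{e:LT} and \eqref{e:equil} give $n^{d-2}f(0)/b_K\to\chi G_{\lambda^\beta}(x)$ in probability. Now use \eqref{e:equil} in $\omega'$, together with \eqref{e:glue}. On the event that $K$ is $\delta$-typical in $\omega'$,
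$$
n^{d-2}g_{\lambda/t}(0,y)-\chi\,G_{\lambda^\beta}(x)\,\frac{\zeta_K}{\zeta_K+\lambda}\to0\quad\hbox{in probability}.
$$
On this event $\zeta_K$ stays in a compact subset of $(0,\infty)$. Each estimate of Section \ref{S:3} fails in $\omega'$ with probability $O(t^\beta R^{-d})=o(1)$. Hence Corollary \ref{C:taub}, applied along almost surely convergent subsequences, gives on the same event
$$
t\,n^{d-2}h_t(0,y)-\chi\int_0^1q(1-s,x)\,\zeta_Ke^{-\zeta_Ks}\,ds\to0\quad\hbox{in probability}.
$$

Multiply by $\tau_y/t\sim m_K/(|K|t)$, take expectations using \eqref{e:vague}, sum over $K\ni y$, and let $\delta\to0$. We obtain
\begin{align*}
n^d\,\bE[\qP_0(X_t=y)]&\to c\iint\Big(\int_0^1q(1-s,x)\,b\,e^{-bs/u}\,ds\Big)u^{-1-\beta}du\,\Pi(db)\\
&=c\,\Gamma(\beta)\int b^{1-\beta}\,\Pi(db)\int_0^1s^{-\beta}q(1-s,x)\,ds=c_1\,p(1,x),
\end{align*}
by \eqref{e:qp}. The constant $c_1$ does not depend on $x$ or on the sequence $y_t$, so the convergence is uniform on $D_t$. Summing over $D_t$ and comparing with \eqref{e:FK} shows that $c_1=1$. \qed

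\section{Two-sided estimates}\label{S:5}

\subsection{Off-diagonal estimates}

The next lemma says that a walk which travels a distance much smaller than $n_t$ is delayed by a time of order $t$ essentially only near its endpoints. Both lemmas of this subsection hold w.h.p.

\begin{lemma}\label{L:delay}
Let $t\in I$, $F\subset\bZ^d$ and $x,z\in\Lambda$, and suppose that $r=|x-z|\in[L,n_t]$. Then
$$
\sum_{y\notin F}\frac{\tau_y}t\,g_{1/t}(x,y)\,g(y,z)\le Cg(x,z)\Big[\Big(\frac r{n_t}\Big)^{1/2}+\frac1L+\frac{\tau\big((B(x,\rho)\cup B(z,\rho))\setminus F\big)}t\Big].
$$
\end{lemma}

\pf Put $r_1=(rn_t)^{1/2}$. By the second identity in \eqref{e:res}, the sites with $|y-z|>r_1$ contribute at most $Cr_1^{2-d}\le Cr^{2-d}(r/n_t)^{1/2}$. For the other sites let $u=|x-y|\wedge|y-z|$. By \eqref{e:occ}, the summand is at most $Cr^{2-d}\bar g(u)v_y(t)$. If $u\le\rho$, we use $\bar g(u)v_y(t)\le\tau_y/t$. By Lemma \ref{L:env}(ii), the sum of $\bar g(u)v_y(t)$ over $\rho<u\le r_1$ is at most
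$C(r_1^2t^{-\beta}+L^2\rho^{2-d})\le C(r/n_t+1/L)$. Since $g(x,z)\simeq r^{2-d}$, the lemma follows. \qed

\begin{lemma}\label{L:low}
There is a constant $M\ge1$ with the following property. Suppose that $s,Ms\in I$, that $x\in\Lambda$ is $s$-clean, and that $z\in\Lambda$ is an $s$-trap with $L\le|x-z|\le n_s$. Then $\qP_x(X_{Ms}=z)\ge c|x-z|^{2-d}$.
\end{lemma}

\pf Apply Lemma \ref{L:delay} with $t=Ms$ and $F=\emptyset$. The bracket is at most $M^{-\beta/4}+1/L+14/M$. So for large $M$, \eqref{e:res} gives $g_{1/t}(x,z)\ge g(x,z)/2$. Hence $\qE_xe^{-T_z/t}\ge\frac12\qP_x(T_z<\infty)$, and therefore
$$
\qP_x(T_z\le t)\ge(\tfrac12-e^{-1})\,\qP_x(T_z<\infty)\ge c|x-z|^{2-d}.
$$
The strong Markov property and \eqref{e:stay} finish the proof. \qed

\noindent{\bf Proof of Theorem \ref{T:hk}.}
Take $\eps=\eps_0/4$ and $k=4k_0+1$, so that $(\log t)^k\ge L^4$ for large $t$. The sites $x,y$ are regular, and hence $s$-clean for every $s\in I$. Write $m=m(t,r)$. When $n_t\le r\le t^{1-\eps_0}$, we have
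$$
m\ge1,\qquad r/n_{t/m}=m,\qquad t/m\ge t^{\eps_0}.
$$

\smallskip\noindent{\it Upper bound in \eqref{e:near}.} By \eqref{e:ub} at time $t/2$,
\begin{equation}\label{e:two}
h_t^\Lambda(x,y)\le Ct^{-1}\sum_{z\in\Lambda}\Phi_t(x,z)\,v_z(t)\,\Phi_t(z,y).
\end{equation}
Let $L^4\ell_t\le r\le n_t$. For $z\in B(x,2r)$, the summand is at most $Cr^{2-d}\big(\bar g(|x-z|)+\bar g(|y-z|)\big)v_z(t)$. By \eqref{e:reg1}, these terms add up to at most $Ct^{-\beta}r^{4-d}$. For $u\ge2r$, Lemma \ref{L:env}(ii) bounds the sum over the shell $u<|z-x|\le2u$ by $Ct^{-\beta}u^{4-d}e^{-\gamma u/n_t}$. Summing over dyadic shells gives $h_t(x,y)\le CH(t,r)$.

If $d=3$, bound the product of the two kernels in \eqref{e:two} by the sum of their squares. Then \eqref{e:reg2} on balls of radius $n_t$, and the shell bound outside them, give $h_t(x,y)\le Ct^{-1-\beta}n_t$ for every $r$.

\smallskip\noindent{\it Upper bound in \eqref{e:far}.} Let $2R^\eps\le s\le t$. Average the identity $h^\Lambda_t(x,y)=\sum_z\tau_zh^\Lambda_{t-u}(x,z)h^\Lambda_u(z,y)$ over $u\in[s/2,s]$, and use \eqref{e:ub}. This gives
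$$
h_t^\Lambda(x,y)\le Ce^{t/s}s^{-1}\sum_zs^{-1}\tau_z\,g^\Lambda_{1/s}(x,z)\,\Phi_s(z,y)\le Ce^{t/s}s^{-1}\Phi_s(x,y).
$$
The last step uses \eqref{e:occ} for the killed walk, \eqref{e:hit}, and Lemma \ref{L:3G} with $\delta=1$. Choose $M_1\ge1$ with $\gamma M_1^{-\beta/2}\ge2/M_1$. If $m\ge M_1$, take $s=M_1t/m$ to get
$$
h_t^\Lambda(x,y)\le Cm\,t^{-1}r^{2-d}e^{-m/M_1}\le Ct^{-1}n_t^{2-d}e^{-cm}.
$$
If $m<M_1$, use \eqref{e:ub} directly.

\smallskip\noindent{\it Lower bound in \eqref{e:far}.} Let $r\le t^{1-\eps_0}$. Let $N\ge2$ be the least integer such that $r/N\le n_s/4$, where $s=t/(MN)$. Then $N\simeq1\vee m$. Take $N-1$ balls of radius $n_s/4$, centered at lattice points nearest to the points that divide $[x,y]$ into $N$ equal parts. Each ball contains at least $cn_s^{d-2}$ $s$-traps. This remains true after removing the sites within distance $L$ of any two given points.

By Lemma \ref{L:low}, starting from $x$ or from an $s$-trap in one ball, the walk is at time $Ms$ in an $s$-trap of the next ball outside $B(y,L)$ with probability at least $c$. For such a trap $z$ in the last ball,
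$$
h_{Ms}(z,y)=\qP_y(X_{Ms}=z)/\tau_z\ge cs^{-1}n_s^{2-d}.
$$
Therefore
\begin{equation}\label{e:chain}
h_t(x,y)\ge c^Ns^{-1}n_s^{2-d}\ge ct^{-1}n_t^{2-d}e^{-Cm}.
\end{equation}

\smallskip\noindent{\it Lower bound in \eqref{e:near}.} Let $0\le r\le n_t$, $r'=r\vee L^4\ell_t$ and $s=t/(2M)$. We show that
\begin{equation}\label{e:lownear}
h_t(x,y)\ge cH(t,r').
\end{equation}
If $r'>n_s/9$, this follows from \eqref{e:chain}. Otherwise consider the radii $u=2^jr'\le n_s/9$, $j\ge0$. The shell $4u<|z-x|\le8u$ contains at least $cu^dt^{-\beta}$ $s$-traps. By Lemma \ref{L:low}, each of them contributes at least $ct^{-1}u^{4-2d}$ to
$$
h_t(x,y)=\sum_z\qP_x(X_{t/2}=z)\,\qP_y(X_{t/2}=z)/\tau_z .
$$
Summing over $j$ proves \eqref{e:lownear}. When $d=3$ we have $H(t,r')\simeq H(t,r)$ for all $r\le n_t$. The proof is complete. \qed

\subsection{On-diagonal asymptotics}

Write $f(t)=h_t(0,0)$. Note that $\bP$-a.s.\ the origin is regular for all large $t$.

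\medskip\noindent{\bf Proof of Theorem \ref{T:diag} for $d=3$.}
We have $\int_t^\infty f(s)\,ds=\qE_0\,g(X_t,0)$. By \eqref{e:ub} and \eqref{e:reg2},
$$
n_t\,\qE_0\big[g(X_t,0);|X_t|\le\theta n_t\big]\le C\theta+o(1).
$$
So \eqref{e:FK} and \eqref{e:Gas} give
$$
n_t\int_t^\infty f(s)\,ds\to\chi\int p(1,z)G(z)\,dz=\chi\int_1^\infty q(s,0)\,ds .
$$
The last equality holds because both integrals equal $\int_0^\infty p^0(r,0)\,P(S_r>1)\,dr$. Since $f$ is monotone and $q(s,0)=s^{-1-\beta/2}q(1,0)$, the monotone density theorem gives (i). This implies \eqref{e:ds}. \qed

\noindent{\bf Proof of Theorem \ref{T:diag} for $d\ge4$.}
Put $a_t=t^{-1-\beta}\log t$ if $d=4$, and $a_t=t^{-1}\ell_t^{4-2d}$ if $d\ge5$. We study
$$
f(2t)=\sum_z\tau_z\,h_t(0,z)^2 .
$$

\noindent{\bf Step 1: tightness and the exponent.} By the definition of capacity, $\varphi(z)^2\le b_z^{-1}\sE(\varphi)$ for $\varphi\in\ell^2(\tau)$. By convexity, $\sE(h_t(0,\cdot))=-f'(2t)\le f(t)/t$. Hence
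\begin{equation}\label{e:in}
\sum_{|z|\le r}\tau_zh_t(0,z)^2\le Ct^{-1}\tau(B(0,r))\,f(t).
\end{equation}
Markov's inequality applied to $\sum_{|z|\le r}1\wedge(\tau_z/(ut))$ gives
\begin{equation}\label{e:mass}
\bP\big(\tau(B(0,r))>ut\big)\le Cu^{-\beta}(r/\ell_t)^d,\qquad u>0,\quad r\ge1 .
\end{equation}
By \eqref{e:ub} and \eqref{e:kill}, there is an a.s.\ finite $t_0$ such that for $t\ge t_0$ and $A\subset\bZ^d\setminus B(0,L)$,
\begin{equation}\label{e:out}
\sum_{z\in A}\tau_zh_t(0,z)^2\le CY_t(A),\qquad Y_t(A):=e^{-t}+t^{-1}\sum_{z\in A}|z|^{4-2d}e^{-\gamma|z|/n_t}v_z(t).
\end{equation}
By \eqref{e:mom}, $\bE Y_t(B(0,\theta\ell_t)^c)\le C\theta^{-d}a_t$ for $1/\ell_t\le\theta\le1$.

Let $1/\log t\le\theta\le1$. For $1\le j\le\frac12\log_2t$, put $t_j=2^{-j}t$ and $r_j=\theta\ell_{t_j}/j$. By \eqref{e:mass}, outside an event of probability $C\theta^d$, the coefficient of $f(t_j)$ in \eqref{e:in} at $(t_j,r_j)$ is at most $2^{-8}$ for all $j$. If this holds and $\sqrt t\ge t_0$, iterating \eqref{e:in} and \eqref{e:out} gives
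$$
f(t)\le Ct^{-4}+C\sum_j2^{-8j}\,Y_{t_j}\big(B(0,r_j)^c\big).
$$
Since $a_{t_j}\le2^{3j}a_t$ and $a_t\ge t^{-3}$, the right side has mean at most $C\theta^{-d}a_t$. Thus
$$
\bP\big(f(t)>\theta^{-2d}a_t,\ \sqrt t\ge t_0\big)\le C\theta^d .
$$
So $f(t)/a_t$ is tight as $t\to\infty$. Taking $\theta=1/\log t$ along the powers of $2$, the Borel--Cantelli lemma and monotonicity give $f(t)\le C(\log t)^{2d}a_t$ for large $t$, a.s. Together with \eqref{e:lownear} this proves \eqref{e:ds}.

\medskip\noindent{\bf Step 2: reduction to typical units.} Fix $\theta,\delta\in(0,1)$, and let
$$
\sA=\{\theta\ell_t<|z|\le n_t/\log t\}\ \hbox{ if }d=4,\qquad\sA=\{\theta\ell_t<|z|\le\ell_t/\theta\}\ \hbox{ if }d\ge5 .
$$
Let ${\cal K}$ be the family of $\delta$-typical units that meet $\sA$. These units are disjoint. We claim that the sites outside them contribute to $f(2t)/a_t$ an amount that tends to $0$ in probability, when $t\to\infty$, then $\delta\to0$, and then $\theta\to0$.

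For $|z|\le\theta\ell_t$ this follows from \eqref{e:in}, \eqref{e:mass} and tightness. For the set of sites beyond $\sA$, the mean of $Y_t/a_t$ is $O(\log\log t/\log t)$ if $d=4$, and at most $C\theta^{d-4}+o(1)$ if $d\ge5$. For the remaining sites of $\sA$, use \eqref{e:out} and Lemma \ref{L:typ}.

\medskip\noindent{\bf Step 3: the contribution of one unit.} Let $K\in{\cal K}$, $z\in K$ and $\lambda>0$. Apply Lemma \ref{L:delay} at time $t/\lambda$, with $x=0$ and $F=K$. The bracket tends to $0$ uniformly, because $|z|=o(n_t)$, $K$ is typical, and the origin is $\sqrt t$-clean. So \eqref{e:res} and \eqref{e:glue} give
$$
g(0,z)-g_{\lambda/t}(0,z)=\frac\lambda{\zeta_K}\,g_{\lambda/t}(0,z)+o(g(0,z)),\qquad\hbox{that is,}\qquad\frac{g_{\lambda/t}(0,z)}{g(0,z)}=\frac{\zeta_K}{\zeta_K+\lambda}+o(1).
$$
The numbers $\zeta_K$ lie in a compact subset of $(0,\infty)$. Apply Corollary \ref{C:taub} along subsequences on which $\zeta_K$ converges, and use \eqref{e:Gas}. We find that a.s., uniformly over $K\in{\cal K}$ and $z\in K$,
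$$
t\,h_t(0,z)\sim\chi\,G(z)\,\zeta_Ke^{-\zeta_K}.
$$
Choose a site $z_K$ in each unit. With a deterministic $c_2>0$, it follows that
$$
\sum_{z\in K}\tau_zh_t(0,z)^2\sim c_2\,t^{-1}|z_K|^{4-2d}\,\xi(m_K/t,b_K),\qquad\xi(u,b):=\frac{b^2}u\,e^{-2b/u}.
$$

\noindent{\bf Step 4: the limit.} It remains to find the limit of
$$
\Sigma_t=(ta_t)^{-1}\sum_{K\in{\cal K}}|z_K|^{4-2d}\,\xi(m_K/t,b_K).
$$
Dropping the condition on neighboring units from the definition of typical changes $\Sigma_t$ by $o(1)$ in $L^1$. Next, let $b_K^{(j)}$ be the capacity of $K$ relative to $B(z_K,j)$. It decreases to $b_K$ as $j\to\infty$ and does not depend on $w_K$. We take $\delta$ such that $1/\delta$ is not an atom of any of these capacities. Replacing $b_K$ by $b_K^{(j)}$ then changes $\Sigma_t$ in $L^1$ by an amount that tends to $0$ as $j\to\infty$, uniformly for large $t$.

After these changes, the terms attached to the units have finite range of dependence, and their marks $\xi$ are bounded. Each term is nonzero with probability $O(t^{-\beta})$. Two given terms are both nonzero with probability $O(t^{-2\beta})$.

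If $d=4$, the variance of the sum is therefore at most $Ct^\beta(\log t)^{-2}\sum_{z\in\sA}|z|^{-8}=O((\log t)^{-2})$. Also $(\log t)^{-1}\sum_{z\in\sA}|z|^{-4}$ tends to a positive constant. So the mean converges, by \eqref{e:vague} with $b_K^{(j)}$ in place of $b_K$. Letting $j\to\infty$ and $\delta\to0$, the limit becomes a positive multiple of $\Xi_1$, where
$$
\Xi_\alpha:=\iint\xi(u,b)^\alpha\,u^{-1-\beta}du\,\Pi(db)=\int_0^\infty\zeta^{\alpha+\beta-1}e^{-2\alpha\zeta}\,d\zeta\int b^{\alpha-\beta}\,\Pi(db).
$$
This lies in $(0,\infty)$ for $0<\alpha\le1$. With Steps 2 and 3, this proves (ii).

If $d\ge5$, the bounds above are the hypotheses of the Poisson approximation theorem for locally dependent rare events \cite{AGG}. Since $\ell_t^d=t^\beta$, the points $(z_K/\ell_t,\,m_K/t,\,b_K^{(j)})$ in the truncated region converge to a Poisson process. Let $j\to\infty$, then $\delta\to0$, and then $\theta\to0$. By Steps 2 and 3, $f(2t)/a_t$ converges in law to $c_2Z$, where
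$$
Z=\sum_i|x_i|^{4-2d}\,\xi(u_i,b_i)
$$
and $(x_i,u_i,b_i)$ is a Poisson process with intensity $c\,dx\,u^{-1-\beta}du\,\Pi(db)$. Put $\alpha=d/(2d-4)<1$. Integrating first in $x$, we get
$$
-\log\bE e^{-\lambda Z}=c\,\lambda^\alpha\,\Xi_\alpha\int_{\bR^d}\big(1-e^{-|x|^{4-2d}}\big)\,dx .
$$
The last integral is finite because $2d-4>d$. This proves (iii). \qed

\end{document}
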